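# Optimal Guarantees for Maximization of Non-submodular Functions with Bounded Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a nondecreasing set function with submodularity ratio $\gamma$ and generalized curvature $\alpha$ can be maximized under a cardinality constraint. Bian et al. (2017) proved that Greedy achieves $\frac1\alpha(1-e^{-\alpha\gamma})$, and that Greedy achieves no more. We prove that the optimal ratio over all polynomial-time algorithms in the value oracle model is
$$(1-\alpha)\gamma+\alpha(1-e^{-\gamma}).$$
This is strictly larger whenever $0<\alpha<1$. It is attained by a randomized local search, and any constant improvement requires exponentially many queries. For a matroid constraint we show that the optimal ratio is $\Theta((1-\alpha)\gamma+\gamma^{3/2})$. In particular, the ratio $1-e^{-\gamma}$ does not extend from cardinality constraints to matroids.

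## 1. Introduction

Subset selection tasks in experimental design and sparse regression take the form
$$\max_{S\subseteq\mathcal V,\ |S|\le K}F(S),\tag{P}$$
where $F$ is a nondecreasing set function on $n\ge K$ elements, given by a value oracle. For submodular $F$, the Greedy algorithm achieves $1-1/e$ (Nemhauser et al., 1978). Many objectives are not submodular. For these, Bian et al. (2017) proved the guarantee $\frac1\alpha(1-e^{-\alpha\gamma})$ in terms of the *submodularity ratio* $\gamma$ and a generalized *curvature* $\alpha$.

Their bound is tight for Greedy, which leaves open what other algorithms can do. The answer is known on three sides of the parameter square. It is $1-\alpha/e$ for $\gamma=1$ (Sviridenko et al., 2017), $1-e^{-\gamma}$ for $\alpha=1$ (Harshaw et al., 2019), and $\gamma$ for $\alpha=0$ (by the hardness result of Bai & Bilmes, 2018). To our knowledge, the Greedy bound has remained the best one in the interior. We settle the whole square. Our contributions are as follows.

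- We give a polynomial-time algorithm for (P) with ratio
$$r(\alpha,\gamma):=(1-\alpha)\gamma+\alpha(1-e^{-\gamma}).$$
A deterministic variant approaches this ratio as $K\to\infty$ and uses $O(nK)$ queries, as Greedy does.
- We prove that for every $(\alpha,\gamma)$, no algorithm with subexponentially many queries achieves a larger constant.
- For matroid constraints, we determine the optimal ratio up to an absolute constant factor. Without a curvature bound it is $\Theta(\gamma^{3/2})$. The best previous guarantee has order $\gamma^2\log(1/\gamma)$ for small $\gamma$ (Fu et al., 2026).

**Notation.** We write $S+v$ and $S-v$ for adding and removing an element, and $F(T\mid S):=F(S\cup T)-F(S)$. Thus $F(v\mid S)=0$ when $v\in S$. The random set $A_t$ contains each element of $A$ independently with probability $t$. An optimal solution is denoted by $\Omega^*$ and its value by $\mathrm{OPT}$. In (P) we take $|\Omega^*|=K$. Throughout, $c:=1-\alpha$, $r:=r(\alpha,\gamma)$ and $x_+:=\max\{x,0\}$.

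## 2. Submodularity Ratio and Curvature

Let $F$ be nondecreasing with $F(\emptyset)=0$, and let $\gamma\in(0,1]$ and $\alpha\in[0,1]$.

**Definition 1** (Das & Kempe, 2011). $F$ has *submodularity ratio* at least $\gamma$ if
$$\sum_{v\in T\setminus S}F(v\mid S)\ge\gamma F(T\mid S)\qquad\text{for all }S,T\subseteq\mathcal V.\tag{1}$$

**Definition 2** (Bian et al., 2017). $F$ has *curvature* at most $\alpha$ if
$$F(v\mid B)\ge(1-\alpha)F(v\mid A)\qquad\text{for all }A\subseteq B\subseteq\mathcal V-v.\tag{2}$$

We write $\mathcal F(\alpha,\gamma)$ for the class of such functions satisfying both (1) and (2).

**Remark 1.** a) The class grows when $\alpha$ increases or $\gamma$ decreases. If it contains $F$, it contains $F(\cdot\mid Z)$ on the ground set $\mathcal V\setminus Z$.

b) Inequality (1) is preserved by nonnegative linear combinations and by truncation to $\min\{F,\tau\}$. For the latter, put $s=(\tau-F(S))_+$. Then $\sum_{v\in T}\min\{F(v\mid S),s\}\ge\min\{\sum_{v\in T}F(v\mid S),s\}\ge\gamma\min\{F(T\mid S),s\}$.

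## 3. Approximation Guarantee

We state the guarantee first and prove its optimality in Section 3.3. Proofs not given here are in Appendix A.

**Theorem 1.** *There is a randomized algorithm that, given $K$, $\epsilon\in(0,1)$ and a value oracle for $F\in\mathcal F(\alpha,\gamma)$, runs in time $\mathrm{poly}(n,1/\epsilon)$ and returns a feasible solution $S$ of (P) with*
$$\mathbb E F(S)\ge\Big[r(\alpha,\gamma)+\frac{\gamma\,(1-r(\alpha,\gamma))}{K}-\epsilon\Big]\mathrm{OPT}.$$
*It queries only feasible sets and is not given $\alpha$ or $\gamma$.*

### 3.1 Interpreting Theorem 1

We have $1-r=c(1-\gamma)+\alpha e^{-\gamma}$, which is positive except in the modular case $(\alpha,\gamma)=(0,1)$. So for fixed parameters, the choice $\epsilon=\gamma(1-r)/K$ gives ratio $r$ in polynomial time, with no error term.

The ratio $r$ is linear in $\alpha$ and agrees with the three known boundary values. For $0<\alpha<1$, strict convexity of the exponential gives
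$$\frac{1-e^{-\alpha\gamma}}{\alpha}=\int_0^\gamma e^{-\alpha s}\,ds<\int_0^\gamma(c+\alpha e^{-s})\,ds=r.$$
For example, at $\alpha=0.5$ and $\gamma=0.8$ the guarantee rises from $0.659$ to $0.675$.

Up to $\epsilon$, Theorem 1 also dominates the $K$-dependent bound of Bian et al. That bound is convex in $\alpha$, and $e^\gamma(1-\gamma/K)^K\ge(1-\gamma^2/K^2)^K\ge1-\gamma^2/K$. Hence
$$\frac1\alpha\Big[1-\Big(1-\frac{\alpha\gamma}K\Big)^K\Big]\le c\gamma+\alpha\Big[1-\Big(1-\frac\gamma K\Big)^K\Big]\le r+\frac{\alpha e^{-\gamma}\gamma^2}{K}\le r+\frac{\gamma(1-r)}K.$$

The algorithm of Theorem 1 is randomized and slower than Greedy. Both drawbacks can be removed in the limit of large $K$.

**Proposition 1.** *Given $\alpha$ and $\gamma$, a deterministic algorithm achieves ratio $r-6K^{-1/8}$ for (P) with $O(nK)$ queries.*

Using exhaustive search when $K\le(6/\epsilon)^8$, we obtain ratio $r-\epsilon$ in deterministic polynomial time for every fixed $\epsilon$.

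### 3.2 Proof of Theorem 1

**Proof overview.** We split $F$ into a modular part $\ell$ and a nondecreasing remainder $g$. The remainder need not have a positive submodularity ratio, but it satisfies a version of (1) with an error of $\ell(\Omega)$. We then run local search on a potential that counts $\ell$ in full and averages $g$ over random subsets. At a local optimum, the gain from $\ell$ outweighs the error.

**The proof.** Define
$$\ell(S):=c\sum_{v\in S}F(v),\qquad g:=F-\ell.$$

**Lemma 1.** *The function $g$ is nondecreasing. For all sets $\Omega$ and $S$, we have $\ell(\Omega)\ge c\gamma F(\Omega)$ and*
$$\sum_{v\in\Omega}g(v\mid S)\ge\gamma\big(F(\Omega)-g(S)\big)-\ell(\Omega).\tag{3}$$

*Proof.* The first two claims are (2) with $A=\emptyset$ and (1) with $S=\emptyset$. Since $g$ is nondecreasing, $F(\Omega\cup S)\ge F(\Omega)+\ell(S\setminus\Omega)$. Therefore, by (1),
$$\sum_{v\in\Omega}g(v\mid S)+\ell(\Omega\setminus S)\ge\gamma F(\Omega\mid S)\ge\gamma\big(F(\Omega)-g(S)-\ell(\Omega\cap S)\big).$$
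As $\gamma\le1$, this implies (3). ∎

Let $w(t):=e^{\gamma(t-1)}$ and define the potential
$$\Phi(A):=\ell(A)+\int_0^1\frac{w(t)}{t}\,\mathbb E g(A_t)\,dt.$$
For $v\notin B$,
$$\Phi(v\mid B)=\ell(v)+\int_0^1w(t)\,\mathbb E g(v\mid B_t)\,dt=\int_0^1\mathbb E\big[w(t)F(v\mid B_t)+(1-w(t))\,cF(v)\big]dt.\tag{4}$$

**Lemma 2.** *Let $|A|=|\Omega|=K$ and $\Delta\ge0$. If $\Phi(A-u+v)\le\Phi(A)+\Delta$ for all $u\in A$ and $v\notin A$, then $F(A)\ge rF(\Omega)-K\Delta$.*

*Proof.* We may assume that $D:=A\setminus\Omega$ is nonempty. Put $\varphi(t):=\mathbb Eg(A_t)$, so that $\varphi'(t)=\sum_{u\in A}\mathbb Eg(u\mid(A-u)_t)$.

Sum the inequalities $\Phi(v\mid A-u)\le\Phi(u\mid A-u)+\Delta$ over $u\in D$ and $v\in\Omega\setminus A$, and divide by $|D|=|\Omega\setminus A|$. Then add $\sum_{v\in\Omega\cap A}\Phi(v\mid A-v)$ to both sides. By (4),
$$\ell(\Omega)+\int_0^1w(t)X(t)\,dt\le\ell(A)+\int_0^1w(t)\varphi'(t)\,dt+K\Delta,\tag{5}$$
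where
$$X(t):=\frac1{|D|}\sum_{u\in D}\Big[\sum_{v\in\Omega\setminus A}\mathbb Eg(v\mid(A-u)_t)+\sum_{v\in\Omega\cap A}\mathbb Eg(v\mid(A-v)_t)\Big].$$

To apply (3), all marginal gains in the bracket must refer to the same random set. For $u\in D$ and $v\in\Omega\cap A$,
$$\mathbb Eg(v\mid(A-v)_t)\ge(1-t)\,\mathbb Eg(v\mid(A-u-v)_t)=\mathbb Eg(v\mid(A-u)_t).$$
The inequality discards the event that $u$ is sampled, which is allowed because $g$ is nondecreasing. The equality holds because the marginal gain vanishes when $v$ is sampled.

We can now apply (3) with $S=(A-u)_t$. Since $\mathbb Eg((A-u)_t)\le\varphi(t)$, this gives
$$X(t)\ge\gamma\big(F(\Omega)-\varphi(t)\big)-\ell(\Omega).$$
Substitute this into (5). Because $w'=\gamma w$, we have $\int_0^1w(\varphi'+\gamma\varphi)\,dt=g(A)$. With $W:=\int_0^1w\,dt=(1-e^{-\gamma})/\gamma\le1$, we obtain
$$F(A)+K\Delta\ge\gamma WF(\Omega)+(1-W)\ell(\Omega)\ge\big[\gamma W+(1-W)c\gamma\big]F(\Omega)=rF(\Omega).\qquad∎$$

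The following algorithm finds an approximate local optimum.

> **Algorithm 1.** *Input:* $F$, $K<n$, $\alpha$, $\gamma$, and an accuracy $\xi\in(0,1)$.
>
> 1. Let $A$ be any set of size $K$.
> 2. Repeat $T=\lceil K/\xi\rceil$ times:
>    - For all $u\in A$ and $v\in(\mathcal V\setminus A)+u$, estimate $\Phi(v\mid A-u)$. Use the average of $\lceil\xi^{-2}\ln(2n^2T/\xi)\rceil$ independent samples of the last bracket in (4), with $t$ uniform in $[0,1]$.
>    - Replace $A$ by $A-u+v$, where $u\in A$ and $v\notin A$ maximize the estimate of $\Phi(v\mid A-u)-\Phi(u\mid A-u)$.
> 3. Return the visited set with the largest value of $F$.

**Lemma 3.** *For $F\in\mathcal F(\alpha,\gamma)$, Algorithm 1 returns a set of expected value at least $(r-6K\xi)\mathrm{OPT}$.*

To finish the proof of Theorem 1, assume $2\le K<n$, as the other cases are trivial. Run Algorithm 1 with $\xi=\epsilon/(12K)$ for all parameter pairs in $\{1/J,2/J,\dots,1\}^2$, where $J=\lceil4/\epsilon\rceil$, and keep the best set.

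If $\gamma\ge1/J$, some pair is within $1/J$ of $(\alpha,\gamma)$ in each coordinate and defines a class containing $F$. The function $r$ is 1-Lipschitz in each coordinate, so we achieve ratio $r-\epsilon$. If $\gamma<1/J$, then $r-\epsilon<0$ and the same conclusion is trivial.

Finally, for every $z\in\mathcal V$, apply this procedure to $F(\cdot\mid z)$ with budget $K-1$ and add $z$ to the result. Return the best of these sets. By (1), some $z\in\Omega^*$ has $F(z)\ge\gamma\,\mathrm{OPT}/K$. For this $z$, the expected value is at least
$$F(z)+(r-\epsilon)(\mathrm{OPT}-F(z))\ge(r-\epsilon)\mathrm{OPT}+(1-r)\gamma\,\mathrm{OPT}/K.\qquad∎$$

### 3.3 Tightness Result

The next theorem applies to all algorithms, including those that query infeasible sets.

**Theorem 2.** *For all $\alpha\in[0,1]$, $\gamma\in(0,1]$ and $\epsilon>0$ there is $\kappa>0$ such that the following holds for infinitely many $n$. Every randomized algorithm making at most $e^{\kappa n}$ queries has expected ratio less than $r(\alpha,\gamma)+\epsilon$ on some $n$-element instance of (P) with $F\in\mathcal F(\alpha,\gamma)$.*

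Divide $\mathcal V$ into $K$ parts of size $N$. Let the hidden set $\Omega$ contain one independent, uniformly random element of each part. Given an integer $m\ge1$, call $S$ *balanced* if $|S\cap\Omega|\le|S|/N+m/2$.

**Lemma 4.** *Suppose that $\Omega$ is always feasible and $F_\Omega(\Omega)\ge b_1>0$. Suppose also that $F_\Omega$ agrees on balanced sets with a function $F_0$ that does not depend on $\Omega$ and is at most $b_0$ on feasible sets. Then every algorithm making at most $Q$ queries has expected ratio at most $b_0/b_1+(Q+1)e^{-m^2/(2K)}$ on some $F_\Omega$.*

For integers $i,j\ge0$, let
$$\nu_{i,j}(S):=\max\{0,\ |S\cap\Omega|-i,\ |S|-j\}.$$
This equals $|S|$ minus the rank of $S$ in the matroid $\{I:|I\cap\Omega|\le i,\ |I|\le j\}$. It has three properties that we use:

- **(N1)** It is supermodular, with marginal gains in $\{0,1\}$.
- **(N2)** $\nu_{i,j}(v\mid S)=1$ if $v\in\Omega\setminus S$ and $|S\cap\Omega|\ge i$.
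- **(N3)** $\nu_{i,j}(S)=|S|-j$ if $|S|\ge j+K$.

Fix $\delta\in(0,1/2)$ and $K\ge2$. Put $m=\lceil\delta K\rceil$, $C=2+\gamma^{-1}\ln(1/\delta)$, $N=\lceil2C/\delta\rceil$ and $q=1-\gamma/K$. With $y(S):=(|S\cap\Omega|-m)_+$ and $x(S):=|S|-y(S)$, define
$$G(S):=\frac{\gamma|S|+(1-\gamma)\nu_{m,K}(S)}K,\qquad H(S):=1-q^{x(S)}\Big(1-\frac{y(S)}K\Big),$$
$$F_\Omega:=cG+\alpha\min\{H,1-\delta\}.\tag{6}$$

**Lemma 5.** *The function (6) belongs to $\mathcal F(\alpha,\gamma)$. It satisfies the hypotheses of Lemma 4 with $b_1=1-m/K$ and $b_0=c\gamma+\alpha(1-q^K)$.*

*Proof of Theorem 2.* As $K\to\infty$, we have $b_0/b_1\to r/(1-\delta)$, which is less than $r+\epsilon$ for small $\delta$. If $Q\le e^{\delta^2K/4}$, the error term in Lemma 4 tends to zero. Since $n=NK$, we may take $\kappa=\delta^2/(4N)$. ∎

## 4. Matroid Constraints

We now replace $|S|\le K$ by independence in a matroid $\mathcal M$ of rank $K$, given by an independence oracle. The proofs are completed in Appendix B.

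**Theorem 3.** *Consider the maximization of $F\in\mathcal F(\alpha,\gamma)$ over a matroid.*

*a) Given $\gamma$, a randomized algorithm achieves expected ratio $\max\{(1-\alpha)\gamma,\ \gamma^{3/2}/10\}$ in time $\mathrm{poly}(n,1/\gamma)$.*

*b) Expected ratio $(1-\alpha)\gamma+4\gamma^{3/2}$ requires $e^{\kappa n}$ value queries for some $\kappa=\kappa(\alpha,\gamma)>0$ and infinitely many $n$, even for partition matroids.*

The two bounds differ by a factor of at most 41. For fixed $\alpha<1$ and $\gamma\to0$, both are $(1+o(1))(1-\alpha)\gamma$, whereas $r=(1+o(1))\gamma$. For $\alpha=1$ and $\gamma\le1/20$, part b) rules out the ratio $1-e^{-\gamma}$.

The algorithm builds a sparse fractional solution and rounds it without loss, using the following lemma.

**Lemma 6.** *Let $F$ be nondecreasing and satisfy (1). Let $B_1,\dots,B_L$ be bases of a matroid $\mathcal M$ of rank $K\ge1$, and let $pL\le\sqrt\gamma/8$. Then there are an element $z\in\bigcup_lB_l$ and bases $B_l'\subseteq B_l$ of the contraction $\mathcal M/z$ such that*
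$$\mathbb EF\Big(z+\bigcup_l(B'_l)_p\Big)\ge\mathbb EF\Big(\bigcup_l(B_l)_p\Big),$$
*where different bases are sampled independently. Such a choice lies among $KL$ candidates that can be listed in polynomial time.*

For part b), let $\theta:=\sqrt\gamma\le1/4$. Use the partition of Section 3.3 with $N=\lceil24/\gamma\rceil$, allowing at most one element from each part. Put $m=\lceil\gamma K/4\rceil$, $h=\lfloor\theta K\rfloor$ and $a=\gamma(c+3\theta)$. Let $k(S)$ be the number of parts that $S$ meets, and let
$$\nu':=\nu_{m,K},\qquad\nu'':=\nu_{K-h+m,\ (K-h)N+2K}.$$
Define
$$F_\Omega(S):=a|S|+\alpha\gamma\min\{k(S),h\}+\theta\big(|S|-k(S)\big)+\theta\nu'(S)+\theta^{-1}\nu''(S).\tag{7}$$
The third term rewards elements in parts that are already occupied. These marginal gains keep (1) valid, but an independent set cannot collect them.

**Lemma 7.** *The function (7) belongs to $\mathcal F(\alpha,\gamma)$. For large $K$ it satisfies the hypotheses of Lemma 4 with $b_1=(1+\theta/2)K$ and $b_0=(c\gamma+4\gamma^{3/2})K$.*

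## 5. Applications

Every bound on $\alpha$ and $\gamma$ carries over to our theorems. Consider Bayesian A-optimal design with prior precision $\beta^2$, noise variance $\sigma^2$ and a data matrix $\mathbf X$ with unit columns. Bian et al. (2017, Proposition 1) place this objective in $\mathcal F(1-b,b)$, where
$$b=\frac{\beta^2}{\|\mathbf X\|^2(\beta^2+\sigma^{-2}\|\mathbf X\|^2)}.$$
Theorem 1 raises the resulting guarantee from $(1-e^{-b(1-b)})/(1-b)$ to $b^2+(1-b)(1-e^{-b})$. Their determinantal objective has $\alpha=0$. For that class as a whole, Theorem 2 shows that the Greedy ratio is already optimal.

## 6. Related Work

**Relation to Bian et al. (2017).** Their proof extends the linear programming analysis of Conforti & Cornuéjols (1984). It also applies to "greedy" versions of the parameters, measured along the run of Greedy. Our guarantees use the global parameters. Returning the better of the two solutions gives both guarantees.

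**Ideas used in the algorithms.** Splitting off a modular part is due to Sviridenko et al. (2017), who obtained $1-\alpha/e-\epsilon$ for submodular functions. The potential is a variant of that of Filmus & Ward (2014). Exponential weights between a modular and a non-modular term appear in Feldman (2021) and Harshaw et al. (2019). The latter treat a weakly submodular function minus a nonnegative cost. Their theorem does not cover our decomposition, in which the modular term is a gain and $g$ need not be weakly submodular.

Fu et al. (2026) use leave-one-out marginal gains, as in Lemma 2, in an exchange algorithm that achieves $1-e^{-\gamma}-\epsilon$ for (P). Guessing an optimal element goes back to Nemhauser & Wolsey (1978). Proposition 1 combines the distorted greedy rule of Harshaw et al. with the drift-plus-penalty method (Neely, 2010).

**Hardness.** Hiding a planted optimum follows Nemhauser & Wolsey (1978). The closest constructions are those of Harshaw et al. (2019) for $\alpha=1$ and Bai & Bilmes (2018) for supermodular functions. The function $G$ in (6) is of the latter type.

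**Matroids.** Chen et al. (2018) obtained the ratio $(1+1/\gamma)^{-2}$, and Thiery & Ward (2022) improved it under a second ratio assumption. Fu et al. (2026) obtained $1-(\gamma/(2-\gamma))^{\gamma^2/(2(1-\gamma))}-\epsilon$ and showed that their own algorithm can fall short of $1-e^{-\gamma}$. Our bound $\gamma^{3/2}/10$ has a better order than theirs, but is numerically larger only for small $\gamma$, roughly below $5\cdot10^{-4}$.

Greedy itself has no constant ratio over matroids (Feldman & Ward, 2026; Zhang et al., 2026). Our fractional solution comes from continuous greedy (Călinescu et al., 2011). The elementary bound $(1-\alpha)\gamma$ comes from selection by singleton values, as in Bogunovic et al. (2018).

## 7. Conclusion

The optimal ratio for (P) on $\mathcal F(\alpha,\gamma)$ is $(1-\alpha)\gamma+\alpha(1-e^{-\gamma})$. Greedy therefore has the optimal worst-case ratio exactly when $\alpha\in\{0,1\}$. For matroids we have determined the optimal ratio only up to a constant factor, and its exact value remains open.

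## Appendix A. Proofs for the Approximation Guarantee and Tightness Result

### A.1 Proof of Lemma 3

When $|B|<K$, the sampled quantity in (4) lies in $[0,\mathrm{OPT}]$. Hence $0\le\Phi(A)\le K\cdot\mathrm{OPT}$ for $|A|=K$. By Hoeffding's inequality and a union bound, with probability at least $1-\xi$ all of the at most $n^2T$ estimates have error at most $\xi\,\mathrm{OPT}$.

Assume this event, and suppose that every visited set admits an exchange raising $\Phi$ by more than $5\xi\,\mathrm{OPT}$. Then each chosen exchange raises $\Phi$ by more than $\xi\,\mathrm{OPT}$. This cannot happen $T$ times. So Lemma 2 applies to some visited set with $\Delta=5\xi\,\mathrm{OPT}$. The failure event costs at most $\xi\,\mathrm{OPT}$ in expectation. ∎

### A.2 Proof of Proposition 1

A greedy rule for $g+\ell$ may want to select an element twice, but its modular value can be collected only once. We allow repeats, later replace them by elements of similar value, and use prices to keep enough replacements available.

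**The algorithm.** Put $\eta=K^{-1/8}$, $s=\lceil\eta K\rceil$, $T=K-s$ and $b=\lceil\eta^{-2}\rceil$. Let $Y$ consist of the $s$ elements with the largest values of $\ell$, and let $\tau$ be the smallest of these values. Then $s\tau\le\ell(Y)\le\mathrm{OPT}$.

Let $\bar\ell(v)$ be $\min\{\ell(v),\tau\}$ rounded down to a multiple of $\tau/b$, with $\bar\ell=0$ if $\tau=0$. The level sets $\mathcal V_i$ of $\bar\ell$ form at most $b+1$ classes. Write $i(v)$ for the class of $v$. Put
$$\lambda_i=\min\{1,|\mathcal V_i|/K\},\qquad\mu=\tau/\sqrt K,\qquad w_t=(1-\gamma/K)^{T-t}.$$
Start with $S^0=\emptyset$ and all $Q_i=0$. For $t=1,\dots,T$, choose $v_t\in\mathcal V$ maximizing
$$w_t\,g(v\mid S^{t-1})+\bar\ell(v)-\mu Q_{i(v)}.\tag{8}$$
Set $S^t=S^{t-1}+v_t$, and update $Q_i\leftarrow(Q_i+\mathbf 1[v_t\in\mathcal V_i]-\lambda_i)_+$ for every $i$.

Let $n_i$ be the number of choices made in $\mathcal V_i$, counting repeats. Extend $S^T$ so that it has $\min\{n_i,|\mathcal V_i|\}$ elements in each class, add $Y$, and return the resulting set $S$. Then $|S|\le K$, and $O(nK)$ queries were made.

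**Analysis.** Let $Z:=\sum_v(\ell(v)-\tau)_+$, so that $\bar\ell(\Omega^*)\ge\ell(\Omega^*)-Z-K\tau/b$. With the values of $Q_i$ after step $t$, define
$$\Psi_t:=w_tg(S^t)+\sum_{j\le t}\bar\ell(v_j)-\frac\mu2\sum_iQ_i^2.$$
In step $t$, each $Q_i^2/2$ grows by at most $Q_i(\mathbf 1[v_t\in\mathcal V_i]-\lambda_i)+1/2$. The maximum of (8) is at least its average over $\Omega^*$, and $|\Omega^*\cap\mathcal V_i|/K\le\lambda_i$. Using Lemma 1 and $w_{t-1}=(1-\gamma/K)w_t$, we get
$$\begin{aligned}\Psi_t-\Psi_{t-1}&\ge\frac{w_t(\gamma\,\mathrm{OPT}-\ell(\Omega^*))+\bar\ell(\Omega^*)}K-\frac{\mu(b+1)}2\\&\ge\frac\gamma K(c+\alpha w_t)\,\mathrm{OPT}-\frac ZK-\frac\tau b-\frac{\mu(b+1)}2.\end{aligned}$$
Moreover, $\Psi_0=0$ and
$$\sum_{t=1}^T\frac\gamma K(c+\alpha w_t)=\frac{c\gamma T}K+\alpha\big(1-(1-\gamma/K)^T\big)\ge r-\frac sK.$$

At the end, $n_i\le T\lambda_i+Q_i\le|\mathcal V_i|+Q_i$. Since $Y\subseteq S$, it follows that $\ell(S)\ge\sum_t\bar\ell(v_t)-\tau\sum_iQ_i+Z$. Also $g(S)\ge g(S^T)$ and $\mu Q_i^2/2-\tau Q_i\ge-\tau\sqrt K/2$. Hence $F(S)\ge\Psi_T+Z-(b+1)\tau\sqrt K/2$. Combining these bounds,
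$$F(S)\ge(r-s/K)\,\mathrm{OPT}-K\tau/b-(b+1)\tau\sqrt K.$$
As $\tau\le\mathrm{OPT}/(\eta K)$, the three losses are at most $2\eta$, $\eta$ and $3\eta$ times $\mathrm{OPT}$. ∎

### A.3 Proof of Lemma 4

Fix the random bits of the algorithm and run it on $F_0$. Its queries and output are at most $Q+1$ sets that do not depend on $\Omega$.

For a fixed $S$, the quantity $|S\cap\Omega|$ is a sum of $K$ independent indicators, and its mean is $|S|/N$. By Hoeffding's inequality, $S$ is unbalanced with probability at most $e^{-m^2/(2K)}$.

If all these sets are balanced, the run on $F_\Omega$ is identical and has ratio at most $b_0/b_1$. Otherwise its ratio is at most 1. Averaging over the random bits and $\Omega$ proves the lemma. ∎

### A.4 Proof of Lemma 5

**Submodularity ratio.** All marginal gains of $G$ lie in $[\gamma/K,1/K]$, so $G$ satisfies (1).

Adding a new element $v$ to $S$ increases exactly one of $x$ and $y$, by one. It increases $y$ precisely when $v\in\Omega$ and $|S\cap\Omega|\ge m$. An $x$-step raises $H$ by $\frac\gamma Kq^x(1-y/K)$, and a $y$-step raises it by $q^x/K$. Both amounts are nonnegative and nonincreasing in $x$ and $y$.

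Add the elements of $T\setminus S$ to $S$ one at a time.

- If $|S\cap\Omega|\ge m$, each element makes the same kind of step as it would at $S$. Hence $H(T\mid S)\le\sum_{v\in T}H(v\mid S)$.
- If $|S\cap\Omega|<m$, then $H(v\mid S)=\gamma q^{x(S)}/K$ for every $v\notin S$, while every step gains at most $q^{x(S)}/K$.

Thus $H$ satisfies (1), and so does $F_\Omega$ by Remark 1.

**Curvature.** We have $H(v\mid S)\le G(v\mid S)$. Indeed, an $x$-step gains at most $\gamma/K$, and for a $y$-step $G(v\mid S)=1/K$ by (N2). Truncation only lowers marginal gains, so $F_\Omega(v\mid S)\le G(v\mid S)$. For $A\subseteq B\subseteq\mathcal V-v$, supermodularity of $G$ now gives
$$cF_\Omega(v\mid A)\le cG(v\mid A)\le cG(v\mid B)\le F_\Omega(v\mid B).$$

**Values.** Each of $G(\Omega)$, $H(\Omega)$ and $1-\delta$ is at least $1-m/K$, so $F_\Omega(\Omega)\ge b_1$. Let
$$F_0(S):=\frac cK\big(\gamma|S|+(1-\gamma)(|S|-K)_+\big)+\alpha\min\{1-q^{|S|},1-\delta\}.$$
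This is at most $b_0$ when $|S|\le K$.

If $S$ is balanced and $|S|<CK$, then $|S\cap\Omega|\le m$, so $F_\Omega(S)=F_0(S)$. If $|S|\ge CK$, then (N3) applies and $q^{|S|}\le q^{x(S)}\le q^{|S|-K}\le\delta$. Both minima then equal $1-\delta$, and again $F_\Omega(S)=F_0(S)$. ∎

## Appendix B. Proofs for Matroid Constraints

### B.1 Proof of Lemma 6

**The candidates.** We use the exchange theorem of Brualdi (1969). For any bases $B_l$ and $B_{l'}$ there is a bijection $\pi_{l,l'}:B_l\to B_{l'}$ that fixes their intersection and makes $B_{l'}-\pi_{l,l'}(v)+v$ a base for every $v\in B_l$. It can be found by bipartite matching.

Index the bases by $\mathbb Z_L$, and let $U:=\{(l,v):v\in B_l\}$. Extend $F$ to subsets of $U$ by forgetting the first coordinate. The extension is nondecreasing and satisfies (1). Let $R:=U_p$.

For $d\in\mathbb Z_L$, the map $\sigma_d(l,v):=(l+d,\pi_{l,l+d}(v))$ is a permutation of $U$. Put $P_u:=\{\sigma_d(u):d\in\mathbb Z_L\}$. This set has $L$ elements and contains $u$.

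For $u=(l,z)$, deleting $P_u$ leaves $L$ bases of $\mathcal M/z$. Together with $z$, these form the candidate associated with $u$. It changes the expected value by $a_u-b_u$, where
$$a_u:=\mathbb EF(u\mid R\setminus P_u),\qquad b_u:=\mathbb E\big[F(R)-F(R\setminus P_u)\big].$$
It suffices to prove $\sum_ub_u\le\sum_ua_u$.

**Charging a loss to gains.** Explore $R$ from $u$ as follows. Start a list with the root $u$ and process its entries in order. To process $x$, inspect $\sigma_0(x),\dots,\sigma_{L-1}(x)$, and append each one that lies in $R$ and has not been appended before. The root does not count as appended.

Let $C_u\subseteq R$ be the set of appended elements. Since $R\cap P_u\subseteq C_u$, monotonicity and (1) give
$$F(R)-F(R\setminus P_u)\le F(R)-F(R\setminus C_u)\le\lambda_{|C_u|}\sum_{v\in C_u}F(v\mid R\setminus C_u),\tag{9}$$
where $\lambda_1=1$ and $\lambda_j=1/\gamma$ for $j\ne1$.

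Fix a possible value $C$ of $C_u$, put $j=|C|$, and fix $v\in C$. Let $Z:=\bigcup_{x\in C+u}P_x$ be the set of inspected elements. The event $C_u=C$ is exactly the event $R\cap Z=C$. Hence
$$\mathbb E\big[\mathbf 1[C_u=C]\,F(v\mid R\setminus C)\big]=p^j(1-p)^{|Z|-j}\,\mathbb EF(v\mid R\setminus Z).$$
Since $P_v\subseteq Z$, restricting $a_v$ to the event that $R$ misses $Z\setminus P_v$ gives $a_v\ge(1-p)^{|Z|-L}\,\mathbb EF(v\mid R\setminus Z)$. Therefore
$$\mathbb E\big[\mathbf 1[C_u=C]\,F(v\mid R\setminus C)\big]\le\Big(\frac p{1-p}\Big)^ja_v.\tag{10}$$

**Counting.** Fix $v$ and $j$. We count the pairs $(u,C)$ in which $C$ is a possible value of $C_u$, $|C|=j$ and $v\in C$. For $j=1$ we need $v\in P_u$, so there are at most $L$ pairs.

In general, the exploration makes $L(j+1)$ inspections, and $j$ of them append an element. Record which inspections these are, and which of them appended $v$. The record expresses each element of $C$ as a known composition of the permutations $\sigma_d$ applied to $u$. It therefore determines $u$ from $v$, and then $C$. So the number of pairs is at most
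$$j\binom{L(j+1)}j\le jL^j\frac{(j+1)^j}{j!}\le j(eL)^j.$$

As $p\le1/8$, we have $s:=Lp/(1-p)\le\sqrt\gamma/7$. Summing (9) over $u$ and using (10) and $e/7<0.4$, we obtain
$$\sum_ub_u\le\Big(s+\frac1\gamma\sum_{j\ge2}j(es)^j\Big)\sum_va_v\le\Big(\frac17+\sum_{j\ge2}j(0.4)^j\Big)\sum_va_v\le\sum_va_v.\qquad∎$$

### B.2 Proof of Theorem 3 a)

A base $B$ maximizing $\sum_{v\in B}F(v)$ satisfies $F(B)\ge\ell(B)\ge\ell(\Omega^*)\ge c\gamma\,\mathrm{OPT}$, by Lemma 1. We return the better of $B$ and the base constructed below.

Delete all loops. By (1), every value of $F$ is then at most $n\,\mathrm{OPT}/\gamma$. Put $\xi=\gamma^{3/2}/(360K)$. By Hoeffding's inequality, $\mathrm{poly}(n,1/\gamma)$ samples suffice to estimate all expectations below within $\xi\,\mathrm{OPT}$, with total failure probability at most $\xi$. Assume that the estimates are this accurate.

Let $L=20K$ and $p=\sqrt\gamma/(8L)$. Given $B_1,\dots,B_i$, put $R^i=\bigcup_{l\le i}(B_l)_p$ and $f_i=\mathbb EF(R^i)$. Choose $B_{i+1}$ to be a base of maximum weight under the estimates of $\mathbb EF(v\mid R^i)$. Counting only the events in which exactly one element of $B_{i+1}$ is sampled, and using (1), we get
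$$f_{i+1}-f_i\ge p(1-p)^{K-1}\sum_{v\in B_{i+1}}\mathbb EF(v\mid R^i)\ge p(1-Kp)\big[\gamma(\mathrm{OPT}-f_i)-2K\xi\,\mathrm{OPT}\big].$$
Since $Kp\le1/160$, it follows that
$$f_L\ge\Big(1-e^{-\frac{159}{160}\cdot\frac{\gamma^{3/2}}8}-K\xi\Big)\mathrm{OPT}\ge\Big(\frac{\gamma^{3/2}}9-K\xi\Big)\mathrm{OPT}.$$

Starting with $I=\emptyset$, apply Lemma 6 to $F(\cdot\mid I)$ and $\mathcal M/I$. Take the candidate with the best estimated value, add its element $z$ to $I$, and continue with the bases $B_l'$. Each round loses at most $2\xi\,\mathrm{OPT}$.

After $K$ rounds the sets $B_l$ are empty and $I$ is a base of $\mathcal M$. Including the failure event, the expected ratio is at least $\gamma^{3/2}/9-4K\xi=\gamma^{3/2}/10$. ∎

### B.3 Proof of Lemma 7

Write $F=F_\Omega$. Every term of (7) is nondecreasing and vanishes on $\emptyset$.

**Curvature.** The function $G:=F-\alpha\gamma\min\{k,h\}$ is supermodular, with marginal gains at least $c\gamma$. For $A\subseteq B\subseteq\mathcal V-v$,
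$$cF(v\mid A)\le cG(v\mid A)+\alpha c\gamma\le G(v\mid A)\le G(v\mid B)\le F(v\mid B).$$

**Submodularity ratio.** Let $S$ and $T$ be disjoint. A new element increases exactly one of $k(S)$ and $|S|-k(S)$. Also $a\le\theta$ and $\alpha\gamma\le\theta$. So each element raises the first four terms of (7) by at most $3\theta$ in total.

Let $T_1$ consist of those $v\in T$ that lie in a part met by $S$ or have $\nu'(v\mid S)=1$. Let $T_0=T\setminus T_1$. By (N1),
$$F(T\mid S)\le(3\theta+\theta^{-1})|T_1|+3\theta|T_0|+\theta^{-1}\nu''(T_0\mid S).$$
Every $v\in T_1$ has $F(v\mid S)\ge a+\theta\ge\gamma(3\theta+\theta^{-1})$. It remains to show, for $T_0\ne\emptyset$, that
$$\sum_{v\in T_0}F(v\mid S)\ge\gamma\big(3\theta|T_0|+\theta^{-1}\nu''(T_0\mid S)\big).\tag{11}$$

Elements of $T_0$ have $\nu'(v\mid S)=0$. By (N3), this forces $|S|<2K$. By (N2), either $|S\cap\Omega|<m$ or $T_0\cap\Omega=\emptyset$. In both cases the definition of $\nu''$ gives
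$$\nu''(T_0\mid S)\le\max\{0,\ |T_0\cap\Omega|-(K-h),\ |T_0|-(K-h)N\}.\tag{12}$$

- If $k(S)\ge h$, then $T_0$ lies in at most $K-h$ parts, so the right side of (12) is zero. Then (11) follows from $a\ge3\theta\gamma$.
- If $k(S)<h$, use $|T_0\cap\Omega|\le K$ and $|T_0|\le KN$ to bound the right side of (12) by $(h/K)|T_0|\le\theta|T_0|$. Each $v\in T_0$ has $F(v\mid S)\ge a+\alpha\gamma=\gamma(3\theta+1)$, which gives (11).

**Values.** Obtain $F_0$ from (7) by replacing each $\nu_{i,j}(S)$ with $(|S|-j)_+$. By (N3), this changes nothing when $|S|\ge j+K$. If $S$ is balanced and $|S|<j+K$, then $|S\cap\Omega|\le(j+K)/N+m/2$. This is at most $i$ for both $\nu'$ and $\nu''$, because $3K/N\le m/2$. So $F=F_0$ on balanced sets.

On independent sets, $F_0\le aK+\alpha\gamma h\le(c\gamma+4\gamma^{3/2})K$. Finally, as $K\to\infty$,
$$\frac{F(\Omega)}K\ge\frac{\theta(K-m)+\theta^{-1}(h-m)}K\longrightarrow1+\frac{(3-\gamma)\theta}4>1+\frac\theta2.\qquad∎$$

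### B.4 Proof of Theorem 3 b)

For $\gamma\le1/16$, combine Lemmas 4 and 7 with $Q\le e^{\gamma^2K/64}$. The error term tends to zero, $b_0/b_1$ is a constant below $c\gamma+4\gamma^{3/2}$, and $n=NK$ is linear in $K$.

For $\gamma>1/16$, we have $r\le\gamma<4\gamma^{3/2}$. The proof of Theorem 2 applies unchanged to the partition matroid, because $\Omega$ is independent and every independent set has at most $K$ elements. ∎
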